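\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Continuous pointer states in the exact dynamics of interacting spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study an infinite spin system with an arbitrary internal Hamiltonian, linearly coupled
to an ohmic phonon field at positive temperature. No Markovian approximation is made and
the coupling has any nonzero strength. We determine which conserved observables become
pointers, and with what resolution. Interference between resolved readings decays
exponentially in the operator norm, hence uniformly in the state of the apparatus, and the
effect is stable under weak tunnelling. A homogeneous spin ladder which touches the
reservoir at one site acquires a continuous family of pointer states.
\end{abstract}

A quantum system monitored by its surroundings loses the phase relations between certain
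groups of states. The observables which label these groups then behave like the readings
of a classical pointer \cite{Zurek,Araki}. The effect amounts to a superselection rule
when it is uniform: after a time which does not depend on the preparation, no observable of
the system should reveal interference between different readings. One would like to know
which observables acquire this status in a given Hamiltonian model, and whether their
readings can form a continuum.

Blanchard and Olkiewicz \cite{BO} obtained continuous pointer states for an infinite array
of spins coupled to phonons. Their spins have no dynamics of their own, the evolution is
taken in the Markovian approximation, and the conclusion concerns expectation values in
states normal with respect to the trace. The subsequent theory of quantum Markov
semigroups is extensive \cite{Hell,FSU}, and for repeated measurements on a finite
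dimensional system the selection of sectors is known to be exponentially fast \cite{BGP}.
For Hamiltonian dynamics there are results on $N$-level systems at weak coupling
\cite{MSB}, and on many-body systems in the limit of infinite coupling \cite{MM}. The work
closest to ours is that of Kupsch \cite{Kup1,Kup2}. He proved operator norm estimates for
continuous superselection rules when the Hamiltonian of the system commutes with the
coupling operator, and he pointed out in \cite{Kup1} that no Hamiltonian model without this
property was known to obey such an estimate. In this Letter we remove the commutativity
assumption, for the exact dynamics of an arbitrary spin system at any coupling strength.
We show that a conserved observable is resolved by the reservoir up to exactly twice its
distance from a space generated by the freely evolved coupling operator, and that
interference beyond this resolution decays exponentially. No invariant state is used, so
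the apparatus may be arbitrarily far from equilibrium.

We begin with the model, in the Heisenberg picture. The apparatus consists of
spin-$\frac12$ particles on a countably infinite lattice. Its quasi-local observables form
the Glimm algebra ${\cal G}=\otimes_1^\infty M_{2\times2}$. Its free evolution is any
strongly continuous group $\alpha_t$ of automorphisms of $\cal G$, formally generated by a
Hamiltonian $H_A$. The algebra may act in any representation, for instance in the tracial
one, where its weak closure will be denoted by $\cal M$. The interaction is
$H_I=\lambda Q\otimes\phi(g)$, with $\lambda>0$ and with any $Q=Q^*\in{\cal G}$,
$\|Q\|\leq1$. We write $Q_s=\alpha_s(Q)$.

The reservoir is that of \cite{BO}: a one dimensional phonon field with dispersion $|k|$
and test function $g(k)=|k|^{1/2}\chi(k)$, at inverse temperature $0<\beta<\infty$, in the
Araki-Woods representation \cite{AW}. The cutoff $\chi$ is even and Lipschitz continuous,
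$\chi(0)=1$, and $\chi(k)=O(|k|^{-2-\epsilon})$ at infinity. We require in addition that
$\chi>0$, as is the case for the usual Gaussian, exponential and algebraic cutoffs. We
discard the uncoupled modes and glue the two Fock spaces of the representation together
\cite{JP}. The thermal state becomes the vacuum $\Omega$ of the Fock space over
$L^2({\bf R},du)$, and the freely evolved field $\lambda\phi(g)$ becomes $a^*(v_s)+a(v_s)$,
where
\begin{equation}\label{S}
v_s(u)=e^{isu}S(u)^{1/2},\qquad S(u)=\frac{\lambda^2u\,\chi(u)^2}{1-e^{-\beta u}}.
\end{equation}
Scalar products are antilinear in the first argument. The correlation function is
\begin{equation}
C(s,s')=(v_s,v_{s'})=C_0(s-s'),\qquad C_0(s)=\int e^{-ius}S(u)\,du.
\end{equation}
Since $S$ and $S'$ are square integrable, $C_0$ is integrable. Since the temperature is
positive and the coupling is ohmic, $S(u)>0$ for every real $u$.

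In the interaction picture the joint system evolves by the unitary propagator $U(t,s)$
with generator $Q_t\otimes(a^*(v_t)+a(v_t))$. It is given on finite particle vectors by its
convergent Dyson series. Put $U_t=U(t,0)$, and let $\Pi$ be the partial expectation in
$\Omega$. The exact reduced dynamics is
\begin{equation}\label{T}
T_t(X)=\Theta_t(\alpha_t(X)),\qquad \Theta_t(Y)=\Pi\big(U_t^*(Y\otimes1)U_t\big),
\qquad t\geq0.
\end{equation}
Whenever $\alpha_t$ is implemented by a self-adjoint $H_A$, this is
$\Pi(e^{itH}(X\otimes1)e^{-itH})$ for the total Hamiltonian $H$, and $X$ may be any bounded
operator. Equation (\ref{Wick}) below shows that $T_t$ maps $\cal G$ into itself,
independently of the representation.

We call $z\in{\cal G}$ {\it conserved} if $\alpha_t(z)=z$ for all $t$ and $[z,Q]=0$. Then
$z$ commutes with every $Q_s$, and $T_t(zX)=zT_t(X)$, $T_t(Xz)=T_t(X)z$. For a finite list
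${\bf s}=(s_1,\dots,s_n)$ of nonnegative times, of length $|{\bf s}|=n\geq0$, let
$Q[{\bf s}]$ be the product of the $Q_{s_i}$ with later times to the left. We define
\begin{equation}
{\cal K}=\overline{\rm span}\,\{Q[{\bf s}']^*Q[{\bf s}]\}.
\end{equation}
This self-adjoint subspace contains $1$ and lies in the unital $C^*$-algebra $\cal Q$
generated by all $Q_s$, $s\in{\bf R}$. If $s\mapsto Q_s$ is real analytic, then
${\cal K}={\cal Q}$. Indeed, if a bounded functional $\varphi$ annihilates $\cal K$, the
analytic function $\varphi(Q_{s_1}\cdots Q_{s_n})$ vanishes for $s_1>\dots>s_n>0$, and hence
everywhere. Analyticity holds for local $Q$ and uniformly bounded finite range interactions
on a cubic lattice \cite[Theorem 6.2.4]{BR}.

Our tool is the influence functional of Feynman and Vernon \cite{FV}, which we treat as an
element of a Banach algebra. In setting it up we let $Q_s$ be any piecewise norm continuous
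family of self-adjoint contractions on a Hilbert space, and $v_s$ any bounded piecewise
continuous family of one-particle vectors, with $C(s,s')=(v_s,v_{s'})$. Let $q(s)$, $q'(s)$
be commuting variables and $q[{\bf s}]=\prod_iq(s_i)$. We denote by $\cal W$ the
commutative Banach algebra of series
\begin{equation}
F=\sum_{m,n\geq0}\int\mu_{mn}(d{\bf s}',d{\bf s})\,q'[{\bf s}']\,q[{\bf s}],\qquad
\|F\|=\sum_{m,n}2^{m+n}\|\mu_{mn}\|<\infty.
\end{equation}
The kernel $\mu_{mn}$ is a complex measure on ${\bf R}^m\times{\bf R}^n$, symmetric in each
group of variables, and $\|\mu_{mn}\|$ is its total variation. We say that $F$ is supported
in an interval if all the times which occur in it lie there. For $F$ supported in
$[0,\infty)$ and a bounded operator $Y$ we put
\begin{equation}
\langle F;Y\rangle=\sum_{m,n}\int\mu_{mn}(d{\bf s}',d{\bf s})\,Q[{\bf s}']^*\,Y\,Q[{\bf s}].
\end{equation}
By time ordering,
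\begin{equation}\label{comp}
\langle FF';Y\rangle=\big\langle F;\langle F';Y\rangle\big\rangle
\end{equation}
if $F$ is supported in $[0,c]$ and $F'$ in $[c,\infty)$. The influence functional is the
invertible element
\begin{gather}
I_t=\exp\Big(-\int_0^tds\int_0^sds'\,\Xi(s,s')\Big),\label{I}\\
\Xi(s,s')=\big(q(s)-q'(s)\big)\big(C(s,s')q(s')-\overline{C(s,s')}q'(s')\big).\nonumber
\end{gather}
Note that $\|\Xi(s,s')\|\leq16|C(s,s')|$.

We use the Weyl operators in the normalization $w(f)=e^{\|f\|^2/2}e^{a^*(f)-a(f)}$, so that
$w(f)w(f')=w(f+f')$ for $f\perp f'$. The symbol of $w(f)$ at time $t$ is
\begin{equation}\label{symb}
\widehat{w(f)}=\exp\Big(i\int_0^t\big(q(s)\ell_f(s)+q'(s)\overline{\ell_f(s)}\big)ds\Big),
\qquad\ell_f(s)=(f,v_s).
\end{equation}
The symbol $\hat B$ of a finite linear combination $B$ of Weyl operators is defined by
linearity. For $0\leq s_1\leq\dots\leq s_n\leq t$ let
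$U_t[{\bf s}]=U(t,s_n)Q_{s_n}\cdots U(s_2,s_1)Q_{s_1}U(s_1,0)$, which is a contraction. Then
\begin{equation}\label{Wick}
\Pi\big(U_t[{\bf s}']^*(Y\otimes B)U_t[{\bf s}]\big)
=\big\langle I_t\,\hat B\,q'[{\bf s}']q[{\bf s}];Y\big\rangle.
\end{equation}
To see this, expand the propagators. The terms of order $j$ applied to $\Omega$ are bounded
by $(2t\sup\|v_s\|)^j/\sqrt{j!}$, so the expansion converges in norm. It expresses the left
side through ordered products of the $Q_s$, with scalar kernels which do not depend on the
family $Q_s$. These kernels can therefore be computed by replacing $Q_s$ with real functions,
$q(s)$ on the right and $q'(s)$ on the left. For a real function $q$ the vacuum evolves into
\[
\exp\Big(-\int_0^tds\int_0^sds'\,q(s)q(s')C(s,s')\Big)\,e^{a^*(\xi)}\Omega,\qquad
\xi=-i\int_0^tq(s)v_s\,ds.
\]
The matrix element of $w(f)$ between two such vectors is $I_t\widehat{w(f)}$, which proves
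(\ref{Wick}). In particular $\Theta_t(Y)=\langle I_t;Y\rangle$.

The thermal reservoir (\ref{S}) has a completeness property. Let $\cal D$ be the space of
Fourier transforms of smooth functions of compact support. For $f\in{\cal D}$ the function
$\bar fS^{1/2}$ and its derivative are square integrable, so $\ell_f$ is bounded and
integrable. Multiplying $f$ by $e^{icu}$ translates $\ell_f$ by $c$. Because $S>0$, the
Fourier transforms of the $\ell_f$ have no common zero. By Wiener's theorem
\cite[Chapter 9]{Rudin}, a translation invariant subspace of $L^1({\bf R})$ with this
property is dense. Now take the symbols (\ref{symb}) with $f\in{\cal D}$ and with the
integral extended over the whole line. Their closed span in $\cal W$ is a unital algebra.
Differentiating at $0$ in the directions $f$ and $if$, we find that it contains
$\int q\ell_f$ and $\int q'\bar\ell_f$. Hence
\begin{equation}\label{dense}
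\mbox{it contains every element of $\cal W$ whose kernels are $L^1$ functions.}
\end{equation}

We now derive the basic estimate. The idea is to construct an observable of the doubled
reservoir which reads an element of $\cal K$ during a finite time window, whatever has
happened before. We repeat the reading in many windows and bound its exponential moments,
in the manner of Azuma's inequality \cite{Azuma}. The memory which connects different
windows is treated as a perturbation of the correlation function, a device also used in
\cite{Masch}.

\medskip\noindent
LEMMA: {\it Let $\kappa\in{\cal W}$ be a polynomial with $L^1$ kernels, supported in
$[0,l]$, and let $\kappa_c$ be its translate by $c$. For the reservoir (\ref{S}) there is
$\gamma>0$, depending only on $\kappa$ and $S$, with the following property. Let $Q_s$ be
any family as above and let $t_0\geq0$. Suppose that projections $E_+$, $E_-$ commute with
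$Q_s$ for $s\geq t_0$, and that $K_c=\langle\kappa_c;1\rangle$ satisfies
\begin{equation}\label{sep}
\pm E_\pm({\rm Re}\,K_c)E_\pm\geq E_\pm\qquad\mbox{for all }c\geq t_0.
\end{equation}
Then for all bounded $Y$ and all $t\geq t_0$}
\begin{equation}\label{key}
\|\Theta_t(E_+YE_-)\|\leq2e^{-\gamma(t-t_0)}\|Y\|.
\end{equation}

We first choose the reading. The element
\begin{equation}
Z=\kappa\,\exp\Big(\int_0^lds\int_{-\infty}^sds'\,\Xi(s,s')\Big)
\end{equation}
belongs to $\cal W$ and has $L^1$ kernels, because $C_0$ is integrable. Its exponential
factor is designed to cancel the influence of the reservoir during $[0,l]$. By
(\ref{dense}) there is a finite linear combination $N$ of operators $w(f)$, $f\in{\cal D}$,
whose symbol on the whole line is within $\frac14$ of $Z$. Put
\[
M=\max(1,\|N\|),\qquad\theta=\frac1{4M^2},\qquad\nu=1-\frac\theta2.
\]
Let $P_0$ project onto the span of the finitely many $f$ which occur in $N$. The function
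$p(s)=\|P_0v_s\|$ is integrable. All these objects are fixed before we choose the length
$L\geq2l$ of the windows.

Let $n$ be the integer part of $(t-t_0)/L$, and put $t_k=t_0+kL$. For $1\leq k\leq n$ let
$\Delta_k=(t_{k-1},t_k]$, with midpoint $c_k$. Let $N_k$ and $P_k$ be obtained from $N$ and
$P_0$ by the substitution $f\mapsto e^{ic_ku}f$. By the definition of $\cal D$, the $P_k$
are mutually orthogonal when $L$ is large. We introduce an auxiliary reservoir, in which the
modes $P_k$ are coupled only during $\Delta_k$:
\begin{equation}
\tilde v_s=v_s-\sum_{k=1}^n\big(1-1_{\Delta_k}(s)\big)P_kv_s.
\end{equation}
Its quantities carry a tilde. By orthogonality,
\[
|C(s,s')-\tilde C(s,s')|\leq\sum_{k=1}^n\big(1-1_{\Delta_k}(s)1_{\Delta_k}(s')\big)\,
p(s-c_k)\,p(s'-c_k).
\]
With $\eta=2\|p\|_1\int_{|s|\geq L/2}p(s)ds$ this gives
\begin{equation}\label{tails}
\iint|C-\tilde C|\,ds\,ds'\leq n\eta,\qquad
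\int_{c_k}^{c_k+l}ds\int ds'\,|C-\tilde C|\leq\eta.
\end{equation}
For the second bound, the term with index $k$ contributes at most $\eta/2$. So do all the
other terms together, since the intervals $[jL,jL+l]$, $j\neq0$, are disjoint and lie
outside $(-L/2,L/2)$.

From now on symbols refer to the auxiliary reservoir. At any time not earlier than $t_k$,
the symbol $\hat N_k$ is the translate by $c_k$ of the symbol of $N$, with its kernels
restricted to $\Delta_k$. The effect of this restriction tends to zero in norm as
$L\to\infty$. Define
\begin{equation}
Z_k=\kappa_{c_k}\,\tilde I_{c_k}\,\tilde I_{c_k+l}^{\,-1},
\end{equation}
which is supported in $[0,c_k+l]$. Since $c_k\geq L/2$, Eq.~(\ref{tails}) shows that the
exponent in $Z_k$ differs from the translated exponent in $Z$ by at most
$16(\eta+l\int_{L/2}^\infty|C_0|)$. We can therefore fix $L$, depending only on $\kappa$ and
$S$, so large that $16\eta\leq\theta/8$ and
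\begin{equation}\label{choice}
\|\hat N_k-Z_k\|\leq\tfrac12\quad(1\leq k\leq n),\qquad
\|I_t\tilde I_t^{-1}\|\leq e^{n\theta/8}.
\end{equation}

Next we bound the exponential moments. The operators
\[
A_k^\pm=\prod_{j=1}^k(1\mp\theta\,{\rm Re}\,N_j),\qquad A_0^\pm=1,
\]
are products of commuting positive factors. We claim that for every unit vector $\psi$,
every $r\in[t_k,t]$ and every list $\bf s$ in $[0,r]$,
\begin{equation}\label{claim}
\big\|(E_\pm\otimes A_k^\pm)^{1/2}\,\tilde U_r[{\bf s}](\psi\otimes\Omega)\big\|^2
\leq\nu^k\,4^{\#\{i:\,s_i\leq t_k\}}.
\end{equation}
The two signs are exchanged by $\kappa\to-\kappa$, $N\to-N$, so we treat the upper one and
omit it. The case $k=0$ is clear. Assume the claim for $k-1$. By (\ref{Wick}) and the
Schwarz inequality it implies
\begin{equation}\label{ind}
\big|\big(\psi,\langle\tilde I_{t_k}\hat A_{k-1}F;E\rangle\psi\big)\big|\leq\nu^{k-1}\|F\|
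\end{equation}
for monomials $F$ supported in $[0,t_k]$, and by integration for all $F\in{\cal W}$ supported
there. The operator $E\otimes A_k$ commutes with the auxiliary propagator and with the $Q_s$
after time $t_k$. It thus suffices to prove (\ref{claim}) for $r=t_k$. Put
\[
\Phi=E\,\tilde U_{t_k}[{\bf s}](\psi\otimes\Omega),\qquad x=(\Phi,A_{k-1}\Phi).
\]
If some $s_i$ lies in $\Delta_k$, then $x\leq\nu^{k-1}4^{|{\bf s}|-1}$. The claim follows in
this case from $A_k\leq\frac54A_{k-1}$ and $\nu\geq\frac78$.

Otherwise $G=\hat A_{k-1}q'[{\bf s}]q[{\bf s}]$ is supported in $[0,t_{k-1}]$. Symbols
belonging to orthogonal modes multiply, so (\ref{Wick}), (\ref{choice}) and (\ref{ind}) give
\begin{equation}\label{err}
\big|(\Phi,A_{k-1}N_k\Phi)-\big(\psi,\langle\tilde I_{t_k}GZ_k;E\rangle\psi\big)\big|
\leq\tfrac12\,\nu^{k-1}4^{|{\bf s}|}.
\end{equation}
By (\ref{Wick}) with $B=1$ and by unitarity, $\langle\tilde I_rF;E\rangle$ does not depend on
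$r$ as long as $r\geq t_0$ and $F$ is supported in $[0,r]$. Using this, the definition of
$Z_k$, and (\ref{comp}), we obtain
\begin{equation}
\langle\tilde I_{t_k}GZ_k;E\rangle=\langle\tilde I_{c_k+l}GZ_k;E\rangle
=\langle\tilde I_{c_k}G\kappa_{c_k};E\rangle=\langle\tilde I_{c_k}G;EK_{c_k}E\rangle.
\end{equation}
By (\ref{Wick}) the expectation of the last operator in $\psi$ equals
$(\Phi',(K_{c_k}\otimes A_{k-1})\Phi')$, where
$\Phi'=E\tilde U_{c_k}[{\bf s}](\psi\otimes\Omega)$. By (\ref{sep}) its real part is at least
$(\Phi',A_{k-1}\Phi')$. This number equals $x$, because $E\otimes A_{k-1}$ commutes with
$\tilde U(t_k,c_k)$. Hence (\ref{err}) yields
\[
(\Phi,A_k\Phi)=x-\theta\,{\rm Re}\,(\Phi,A_{k-1}N_k\Phi)
\leq(1-\theta)x+\frac\theta2\,\nu^{k-1}4^{|{\bf s}|}\leq\nu^k4^{|{\bf s}|},
\]
and (\ref{claim}) is proved.

To finish, observe that $A_n^+A_n^-\geq(1-\theta^2M^2)^n=(1-\theta/4)^n$, and write
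\[
E_+YE_-\otimes1=(E_+\otimes A_n^+)^{1/2}\,\big(Y\otimes(A_n^+A_n^-)^{-1/2}\big)\,
(E_-\otimes A_n^-)^{1/2}.
\]
By (\ref{Wick}), (\ref{claim}) and $\nu\leq(1-\theta/4)^2$, every $F$ supported in $[0,t]$
satisfies
\[
\|\langle\tilde I_tF;E_+YE_-\rangle\|\leq\nu^n(1-\theta/4)^{-n/2}\|F\|\,\|Y\|
\leq e^{-3n\theta/8}\|F\|\,\|Y\|.
\]
The choice $F=I_t\tilde I_t^{-1}$ restores the true reservoir, and (\ref{choice}) gives
$\|\Theta_t(E_+YE_-)\|\leq e^{-n\theta/4}\|Y\|$. Since $n>(t-t_0)/L-1$ and
$e^{\theta/4}<2$, this is (\ref{key}) with $\gamma=\theta/(4L)$. The Lemma is proved.

We return to the spin system. For a conserved self-adjoint $z$ let
\begin{equation}
d(z)=2\,{\rm dist}(z,{\cal K}),\qquad
D_t(z)=\sup\{\|[z,T_t(X)]\|:\ X\in{\cal G},\ \|X\|\leq1\}.
\end{equation}
The number $D_t(z)$ measures the interference between different values of $z$ which can
still be detected at time $t$, with the best initial state and the best observable.

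\medskip\noindent
THEOREM 1: {\it Let $z=z^*$ be conserved, and let $\lambda>0$ and $0<\beta<\infty$ be
arbitrary.

\noindent(i) If $b-a>d(z)$, there is $\gamma>0$ such that in every representation the
spectral projections $E_+$, $E_-$ of $z$ for $[b,\infty)$ and $(-\infty,a]$ satisfy
\begin{equation}\label{main}
\|E_+T_t(X)E_-\|\leq2e^{-\gamma t}\|X\|,\qquad t\geq0,\quad X\in{\cal G}.
\end{equation}
If $\alpha_t$ is unitarily implemented, this holds for all bounded $X$.

\noindent(ii) $D_t(z)\geq d(z)$ for all $t\geq0$, and}
\begin{equation}\label{res}
\lim_{t\to\infty}D_t(z)=2\,{\rm dist}(z,{\cal K}).
\end{equation}

For (i), the norm continuity of $Q_s$ lets us choose a polynomial $\kappa^0$ as in the Lemma
with $r=\|z-\langle\kappa^0;1\rangle\|<(b-a)/2$. Applying $\alpha_c$ shows that
$\|z-\langle\kappa^0_c;1\rangle\|=r$ for all $c\geq0$. Therefore
\[
\kappa=\frac{\kappa^0-(a+b)/2}{(b-a)/2-r}
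\]
satisfies (\ref{sep}) with $t_0=0$. Since $E_+T_t(X)E_-=\Theta_t(E_+\alpha_t(X)E_-)$, the
Lemma gives (\ref{main}).

For the upper bound in (\ref{res}) we use Bernstein's inequality \cite[Chapter 11]{Boas}: an
entire function $h$ of exponential type at most $\sigma$ satisfies
$|h'(0)|\leq\sigma\sup_{\bf R}|h|$. Taking matrix elements extends it to operator valued
functions. Fix $\delta>0$. Let $E_j$ be the spectral projection of $z$ for
$[j\delta,(j+1)\delta)$; only finitely many of these are nonzero. Put
$z_\delta=\sum_jj\delta E_j$. For $\|X\|\leq1$ let $Y$ be the sum of the blocks
$E_iT_t(X)E_j$ with $|i-j|\delta\leq d(z)+\delta$. By (i) and its adjoint,
$\|T_t(X)-Y\|\to0$ uniformly in $X$. The function $e^{ixz_\delta}Ye^{-ixz_\delta}$ has
exponential type at most $d(z)+\delta$, so $\|[z_\delta,Y]\|\leq(d(z)+\delta)\|Y\|$. As
$\|z-z_\delta\|\leq\delta$, we get $\limsup D_t(z)\leq d(z)+3\delta$, and $\delta$ is
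arbitrary.

The lower bound is an instance of the tradeoff between information and disturbance
\cite{KSW}. Assume $d(z)>0$ and fix $t$. By the Hahn-Banach theorem there is a hermitian
functional of norm one which vanishes on $\cal K$ and takes the value $d(z)/2$ at $z$.
Because $1\in{\cal K}$, its Jordan decomposition gives states $\omega$, $\omega'$ which agree
on $\cal K$ and satisfy $\omega(z)-\omega'(z)=d(z)$. Represent $\cal G$ irreducibly. Its
image contains no nonzero compact operator, so by Glimm's lemma \cite[11.2.1]{Dix} the states
$\omega$, $\omega'$ are weak$^*$ limits of the states given by unit vectors $\psi_j$,
$\psi'_j$. Put $W\psi=U_t(\psi\otimes\Omega)$. By the Dyson series, the isometry $W$ is a
norm limit of finite sums $\sum_iQ[{\bf s}_i]\otimes\zeta_i$ with Fock vectors $\zeta_i$. The
operators $W^*(1\otimes B)W$, $\|B\|\leq1$, thus form a relatively compact subset of
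$\cal K$. It follows that the reduced density matrices $\rho_j$, $\rho'_j$ of $W\psi_j$,
$W\psi'_j$ on the Fock space satisfy $\|\rho_j-\rho'_j\|_1\to0$. By Uhlmann's theorem
\cite{Uhl} and the standard bound on the fidelity,
\[
\sup_{\|Y\|\leq1}|(W\psi_j,(Y\otimes1)W\psi'_j)|=\|\rho_j^{1/2}\rho_j'^{\,1/2}\|_1
\geq1-\tfrac12\|\rho_j-\rho'_j\|_1.
\]
By Kaplansky's density theorem we may restrict $Y$ to $\cal G$. So there are contractions
$Y_j\in{\cal G}$ with $(W\psi_j,Y_jW\psi'_j)\to1$. Then both $Y_jW\psi'_j-W\psi_j$ and
$Y_j^*W\psi_j-W\psi'_j$ tend to zero, and
\[
(\psi_j,[z,\Theta_t(Y_j)]\psi'_j)=(Wz\psi_j,Y_jW\psi'_j)-(Y_j^*W\psi_j,Wz\psi'_j)
\longrightarrow\omega(z)-\omega'(z).
\]
Taking $X=\alpha_{-t}(Y_j)$ gives $D_t(z)\geq d(z)$. This completes the proof.

For a conserved projection $E$ the theorem is a zero-one law. Either $E\in{\cal K}$ and
$D_t(E)\leq2e^{-\gamma t}$, or $D_t(E)=1$ for all times. Indeed, $D_t(E)\leq1$ always holds,
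and if $d(E)<1$, then (i) with $a=0$, $b=1$ gives exponential decay, whence $d(E)=0$ by (ii).

An actual pointer is conserved only approximately. Let $T_t^V$ be the reduced dynamics after
a term $V=V^*\in{\cal G}$, which need not commute with the pointer, has been added to $H_A$.

\medskip\noindent
THEOREM 2: {\it Let $E\in{\cal K}$ be a conserved projection of the unperturbed model. There
is $\gamma>0$ such that for all $V$, all $X\in{\cal G}$ and all $t\geq0$, with
$\varepsilon=\|V\|$,}
\begin{align}
\|T_t^V(EX(1-E))\|&\leq\Big(2e^{-\gamma t}+\frac{4\varepsilon}{\gamma}\Big)\|X\|,
\label{st1}\\
\|T_t^V(E)-E\|&\leq\frac{4\varepsilon}{\gamma}\,(1+2\varepsilon t).\label{st2}
\end{align}

Thus interference falls to order $\varepsilon$ and never revives, while the reading itself
survives for times of order $\gamma/\varepsilon^2$. For the proof take $\kappa$ and $\gamma$
as in Theorem 1(i) for $E_+=E$, $E_-=1-E$. Let $U^V_t$ be the propagator with
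$V_t=\alpha_t(V)$ added to its generator. Put $Y=E\alpha_t(X)(1-E)$ and
$Y_r=U(t,r)^*YU(t,r)$. Duhamel's formula reads
\begin{equation}\label{Duh}
(T^V_t-T_t)(EX(1-E))=\int_0^th_r'(0)\,dr,\qquad
h_r(x)=\Pi\big(U_r^{V*}e^{ixV_r}Y_re^{-ixV_r}U^V_r\big).
\end{equation}
Let $u_s$ solve $i\dot u_s=V_su_s$, $u_0=1$, and for real $x$ put $y=e^{-ixV_r}u_r$. Then
$U(t,r)e^{-ixV_r}U^V_ry^*$ is the propagator from $0$ to $t$ for the family which equals
$yu_s^*Q_su_sy^*$ for $s<r$ and $Q_s$ for $s\geq r$. The Lemma with $t_0=r$ gives
$\|h_r(x)\|\leq2e^{-\gamma(t-r)}\|X\|$. Since $h_r$ has exponential type at most
$2\varepsilon$, Bernstein's inequality gives
$\|h_r'(0)\|\leq4\varepsilon e^{-\gamma(t-r)}\|X\|$. Together with (\ref{main}) and
(\ref{Duh}) this proves (\ref{st1}). Next, $\frac d{dt}T^V_t(E)=T^V_t(i[V,E])$, and
$[V,E]=(1-E)VE-EV(1-E)$. Applying (\ref{st1}) and its adjoint to these two terms and
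integrating, we obtain (\ref{st2}).

It remains to describe the pointer algebra $\cal A$, by which we mean the set of conserved
$z$ with $D_t(z)\to0$. By Theorem 1 it consists of the conserved elements of $\cal K$. It is
commutative, because conserved elements commute with $\cal K$. It does not depend on
$\lambda$, $\beta$ or $\chi$. In the analytic case
\begin{equation}
{\cal A}=\{z\in{\cal Q}\cap{\cal Q}':\ \alpha_t(z)=z\mbox{ for all }t\},
\end{equation}
the invariant part of the centre of $\cal Q$.

In the model of \cite{BO} one has $H_A=0$ and $Q=\sum_n2^{-n}\sigma_n^3$. Here
${\cal A}={\cal Q}=C[-1,1]$, so the readings fill an interval. This case is of the soluble
type considered in \cite{Kup1}, and it provides a check. An off-diagonal matrix unit $X$ of
finitely many spins satisfies $[Q,X]=cX$ with $c\neq0$. Evaluating (\ref{I}) on constant
paths, we find
\begin{equation}\label{Gam}
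\|T_t(X)\|=e^{-c^2\Gamma(t)},\qquad
\Gamma(t)=\int S(u)\frac{1-\cos ut}{u^2}\,du\sim\frac{\pi\lambda^2}{\beta}\,t,
\end{equation}
even if $\chi$ has zeros. So every $X\in{\cal G}$ converges in norm to its diagonal part.
Since $I_t=1$ for $q=q'$, the maps $T_t$ preserve the trace and are contractions of
$L^2({\rm tr})$. The convergence therefore extends, in the strong topology, to $\cal M$,
which is the theorem of \cite{BO} for the exact dynamics. Equation (\ref{Gam}) also shows
that the exponential law in (\ref{main}) cannot be improved in general. It shows as well that
this law needs positive temperature, since $\Gamma(t)$ grows only logarithmically at
$\beta=\infty$.

We now give a continuous pointer for which $H_A$ does not commute with $Q$, and which needs no
hierarchy of coupling constants. Take a semi-infinite ladder with spins $\sigma_n$ on one leg,
called the register, and spins $\tau_n$ on the other. Let
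\begin{equation}\label{ladder}
H_A=\sum_{n\geq1}\Big(J_1\tau_n^1\tau_{n+1}^1+(J_2+J_3\sigma_n^3)\tau_n^3+J_4\tau_n^1
+J_5\sigma_n^3\sigma_{n+1}^3\Big),\qquad Q=\tau_1^1,
\end{equation}
where $J_1J_2J_3\neq0$ and $|J_2|\neq|J_3|$. Only one spin is in contact with the phonons. We
compute $\cal Q$ by propagating along the chain, as is done in the control theory of spin
networks \cite{Burg}. The algebra $\cal Q$ is closed and invariant under $\alpha_t$, so it
contains $i[H_A,X]$ for each of its local elements $X$. With the invertible operators
$b_n=J_2+J_3\sigma_n^3$ and with $\tau_0^1=0$,
\begin{align}
i[H_A,\tau_n^1]&=-2b_n\tau_n^2,\label{c1}\\
i[H_A,\tau_n^2]&=2b_n\tau_n^1-2(J_4+J_1\tau_{n-1}^1+J_1\tau_{n+1}^1)\tau_n^3.\label{c2}
\end{align}
Suppose that $\tau_{n-1}^1$ and $\tau_n^1$ lie in $\cal Q$. The square of (\ref{c1}) is
$4(J_2^2+J_3^2+2J_2J_3\sigma_n^3)$, so $\sigma_n^3\in{\cal Q}$. Then (\ref{c1}) gives
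$\tau_n^2\in{\cal Q}$, hence $\tau_n^3\in{\cal Q}$, and (\ref{c2}) gives
$\tau_{n+1}^1\in{\cal Q}$. By induction $\cal Q$ contains all $\tau_n^j$ and all $\sigma_n^3$.
The algebra which these generate is invariant and contains $Q$, so it equals $\cal Q$. Its
centre is generated by the $\sigma_n^3$, which are conserved. Thus
\begin{equation}
{\cal A}=C(\{+,-\}^{\bf N}).
\end{equation}
In the tracial representation the weak closure of $\cal A$ is $L^\infty$ of the uniform
product measure, which has no minimal projections.

Let $P$ be the trace preserving conditional expectation onto the operators which commute with
all $\sigma_n^3$. On the register it takes the diagonal part. For the ladder (\ref{ladder}),
at every coupling and every positive temperature, we conclude that
\begin{equation}\label{diag}
\lim_{t\to\infty}\|T_t(X)-P(X)\|=0
\end{equation}
for every quasi-local observable $X$ of the register, with exponential convergence for local
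$X$. Indeed, $P(X)$ is then conserved. For local $X$ the difference $X-P(X)$ is a finite sum
of blocks $E_iXE_j$, $i\neq j$, where the $E_i$ are the projections onto the configurations of
finitely many register spins. Theorem 1(i) applies to each block, and the general case follows
by density. The same argument gives $\|T_t(X-P(X))\|\to0$ for every $X\in{\cal G}$.

Likewise, for every density matrix $\Lambda$ of the ladder in the tracial representation,
\begin{equation}\label{normal}
\lim_{t\to\infty}{\rm tr}(\Lambda T_t(X))={\rm tr}(\Lambda P(X)),
\end{equation}
uniformly for $X$ in the unit ball of the weakly closed register algebra. By approximation in
the trace norm it suffices to consider local $\Lambda$. Its off-diagonal blocks are controlled
by (\ref{main}). Its diagonal part contributes ${\rm tr}(P(\Lambda)T_t(X))={\rm tr}(\Lambda
P(X))$, because $T_t$ commutes with $P$ and fixes $P(X)$. So the register is completely
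diagonalized by a homogeneous nearest neighbour interaction.

Both alternatives of the zero-one law occur in this model. If $J_2=0$, then
$\sigma_n^1\tau_n^1$ commutes with every $Q_s$ and anticommutes with $\sigma_n^3$. Hence
$d(\sigma_n^3)=2$, and no register spin belongs to $\cal A$. On the other hand, under the
conditions stated after (\ref{ladder}), each register spin remains a long-lived pointer when a
weak field $\varepsilon\sum_m\sigma_m^1$ acts on the whole register. To see this, fix $n$ and
put $E=(1+\sigma_n^3)/2$ and $V=\varepsilon\sigma_n^1$. Include the other terms of the field in
$H_A$. Choose $\kappa^0$ with $\|E-\langle\kappa^0;1\rangle\|\leq\frac18$ at $\varepsilon=0$.
The finite volume approximations of $Q_s$ converge uniformly for bounded $s$ and $\varepsilon$
\cite{BR}, so this distance stays below $\frac14$ for small $\varepsilon$. Then (\ref{sep})
holds with the fixed polynomial $\kappa=4\kappa^0-2$. The proof of Theorem 2 gives (\ref{st1})
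and (\ref{st2}) for small $\varepsilon$, with a rate $\gamma$ which depends on $n$ but not on
$\varepsilon$.

Let us compare these results with the soluble models. In \cite{BO,Kup1,Kup2} the pointer is
the coupling operator itself, and decoherence is read off from a scalar function of two of its
values. Here the pointer may act on spins which never touch the reservoir, and it is recognized
through the multi-time correlations of $Q$. The criterion resembles the one for repeated
measurements, where sectors are distinguished by the statistics of their outcomes \cite{BGP},
but it requires neither finite dimension nor the absence of memory. Two questions are left
open. The rate $\gamma$ comes from Wiener's theorem and is not explicit. Moreover, our
estimates concern interference between sectors, and they do not say whether degrees of freedom
within one sector, such as the spins $\tau_n$, approach a stationary state.

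\end{document}
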